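\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{DGN}{Theorem (De Giorgi--Nash)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Quasilinear SPDEs in divergence form]{A short proof of the Otto--Weber theorem on quasilinear SPDEs in divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Otto and Weber proved H\"older continuity of the gradient, with stretched exponential moments, for a quasilinear parabolic equation forced by a noise that is white in time and trace class in space. We give a shorter proof with the same exponents. It rests on the fact that a long difference quotient is an average of translates of a short one. This turns the De Giorgi--Nash estimate into a closed inequality for a single difference quotient of a weak solution. The proof needs no Schauder theory, no approximation by smooth solutions and no characterisation of H\"older spaces.
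\end{abstract}

\maketitle

\section{Introduction}

This note concerns the equation
\begin{equation}\label{spde}
\partial_t u-\nabla\cdot A(\nabla u)=\xi
\end{equation}
for a scalar function $u$ on $\R\times\R^d$. The map $A\colon\R^d\to\R^d$ is uniformly elliptic. The Gaussian noise $\xi$ is periodic and coloured in space, white in time, and acts during the time interval $[0,1]$.

\medskip

Solutions of finite energy are provided by the variational theory of Pardoux \cite{Pa} and of Krylov and Rozovskii \cite{KR}. Otto and Weber \cite{OW} showed that the solution has a H\"older continuous gradient. They interpret \eqref{spde} pathwise, as
\begin{equation}\label{path}
\partial_t u-\nabla\cdot A(\nabla u)=\partial_t v-\Delta v,
\end{equation}
where $v$ solves the stochastic heat equation $\partial_tv-\Delta v=\xi$. In terms of $w=u-v$ and $g=\nabla v$ this reads
\begin{equation}\label{weq}
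\partial_t w=\nabla\cdot\big(A(\nabla w+g)-g\big).
\end{equation}
Our purpose is to give a simpler proof of their main result, \cite[Theorem~1]{OW}. The notation is explained in Section~\ref{s:setting}, and $\langle\cdot\rangle$ is the expectation.

\begin{theorem}[Otto--Weber]\label{t:main}
Assume that $A$ satisfies \eqref{ell} and \eqref{lip}. Let $\alpha_1=\alpha_1(d,\lambda)$ be the De Giorgi--Nash exponent in \eqref{dgn}, and fix any $\alpha_0\in(0,\alpha_1)$. Define $v$ by \eqref{v}, where \eqref{K} holds for some $s>d$, and put $\alpha_*=\min\{\frac{s-d}{2},1\}$. Almost surely, there is exactly one function $u$ such that
\begin{itemize}
\item $u$ is continuous, $1$-periodic in each space variable, and zero for $t\le0$;
\item $[\nabla u]_\alpha$ and $[u-v]_{1+\alpha}$ are finite for every $\alpha\in(0,\alpha_*)$;
\item \eqref{path} holds when tested against any Schwartz function on $\R\times\R^d$.
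\end{itemize}
For each $\alpha\in(0,\alpha_*)$ there is a constant $C=C(d,\lambda,\Lambda,\alpha_0,\alpha,s)<\infty$ with
\begin{equation}\label{moment}
\Big\langle\exp\Big(\frac1C\big([\nabla u]_\alpha+[u-v]_{1+\alpha}\big)^{2\min\{1,\frac{\alpha_0}{\alpha}\}}\Big)\Big\rangle<\infty.
\end{equation}
\end{theorem}

The proof in \cite{OW} has three deterministic stages. For small $\alpha$, the De Giorgi--Nash estimate is applied to increments of $w$, and a norm equivalence converts the outcome into a bound on $\nabla w$. For larger $\alpha$, a second argument combines linear Schauder theory with an interpolation inequality. The first stage presupposes that $\nabla w$ is H\"older continuous, so in a third stage the data are regularised, the classical existence theory for quasilinear equations is invoked, and the regularisation is removed.

We replace these stages by one absorption argument, which applies directly to the weak solution. The difference quotient $f_h$ of $w$ with step $h$ solves a linear equation whose source has size $h^{\alpha-1}$. This is too large to control the oscillation of $f_h$ at a scale $\ell\gg h$. But $f_{nh}$ is an average of translates of $f_h$. Hence it oscillates no more than $f_h$, and its distance from $f_h$ is bounded by the oscillation of $f_h$ at scale $nh$. If $nh$ is a small multiple of $\ell$, we can therefore use the equation for $f_{nh}$, whose source has the right size, and absorb the error. The quantity to be absorbed is finite because $h>0$ is fixed, and the resulting bound does not depend on $h$. The only deep input is the linear De Giorgi--Nash theorem, which \cite{OW} uses as well. No result of \cite{OW} is assumed.

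\medskip

Several ingredients are borrowed. Subtracting a solution of the stochastic heat equation before applying the De Giorgi--Nash theorem is the strategy of Debussche, de Moor and Hofmanov\'a \cite{DMH}. From \cite{OW} we take the linear equation for the increments of $w$, the idea of absorbing across a large ratio of scales, the threshold scale that produces the power $\alpha/\alpha_0$, and the argument for time regularity in Section~\ref{s:cor}. The averaging identity is classical, and for $n=2$ it enters the norm equivalence in \cite{OW}. Comparing a function with an average of its translates and absorbing the error is in the spirit of Trudinger's proof of the Schauder estimates \cite{Tr}. Lemma~\ref{L1} is a standard consequence of the De Giorgi--Nash theorem, which we prove by compactness in the manner of Caffarelli \cite{Ca}. The contraction used for existence is Zarantonello's device \cite{Za}, and Lemma~\ref{L3} is Kolmogorov's chaining argument.

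\medskip

Gradient estimates for deterministic equations like \eqref{weq} have a long history; see \cite{GG}, \cite[Chapter~XII]{Li}, and \cite{An} for recent results under general growth conditions. The usual route freezes $g$, solves nonlinear comparison problems on small domains and runs a Campanato iteration. These steps are not needed here either. A finer local description of the solution of \eqref{spde}, which builds on Theorem~\ref{t:main}, was obtained by Kunick \cite{Ku}.

\section{Setting}\label{s:setting}

For points $z=(t,x)$ and $z'=(t',x')$ we write $|z-z'|=\sqrt{|t-t'|}+|x-x'|$, and we set
\[
[f]_\alpha=\sup_{z\ne z'}\frac{|f(z)-f(z')|}{|z-z'|^\alpha},\qquad
[w]_{1+\alpha}=[\nabla w]_\alpha+\sup_{t\neq t',\,x}\frac{|w(t,x)-w(t',x)|}{|t-t'|^{\frac{1+\alpha}2}}.
\]
The semi-norm restricted to a set $P$ is $[f]_{\alpha,P}$, the oscillation is $\osc_Pf=\sup_{z,z'\in P}|f(z)-f(z')|$, and $\|\cdot\|$ is the supremum norm on $\R\times\R^d$. We use the closed cylinders $P_r(z)=[t-r^2,t]\times\overline{B}_r(x)$ and write $P_r=P_r(0)$. Such a cylinder has diameter $3r$. Two points at distance at most $r$ both lie in $P_r(z)$, where $z$ is the later of the two. Periodic always means $1$-periodic in each space variable.

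The hypotheses on $A$ are that, for some $\lambda\in(0,1]$ and $\Lambda<\infty$ and all $q,q',\eta\in\R^d$,
\begin{gather}
\eta\cdot DA(q)\eta\ge\lambda|\eta|^2,\qquad |DA(q)\eta|\le|\eta|,\label{ell}\\
|DA(q)-DA(q')|\le\Lambda|q-q'|.\label{lip}
\end{gather}

By a weak solution we mean a distributional solution on $\R\times\R^d$ that belongs to $C(\R;L^2_{\rm loc})\cap L^2_{\rm loc}(\R;H^1_{\rm loc})$. Consider the linear equation
\begin{equation}\label{lin}
\partial_tf-\nabla\cdot a\nabla f=\nabla\cdot F,
\end{equation}
where $F$ is bounded and measurable, and $a$ is a measurable field of matrices obeying the two bounds in \eqref{ell}. We use the following classical result; see \cite[Chapter~VI, in particular Theorem~6.28]{Li} or \cite[Chapter~III, \S\S8 and 10]{LSU}.

\begin{DGN}
There are $\alpha_1\in(0,1)$ and $C_1<\infty$, depending only on $d$ and $\lambda$, such that every weak solution of \eqref{lin} has a continuous representative, and for all $z$ and $r>0$
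\begin{equation}\label{dgn}
r^{\alpha_1}[f]_{\alpha_1,P_{r/2}(z)}\le C_1\big(\osc_{P_r(z)}f+r\|F\|\big).
\end{equation}
\end{DGN}

The first lemma restates this as decay of oscillation, and records that any exponent below $1$ is available where $a$ is nearly constant.

\begin{lemma}\label{L1}
For $\alpha\in(0,1)$ there are $\theta\in(0,\frac14]$ and $\kappa>0$, depending only on $d,\lambda,\alpha$, such that every weak solution of \eqref{lin} satisfies
\begin{equation}\label{decay}
\osc_{P_{\theta r}(z)}f\le\frac{\theta^\alpha}{4}\Big(\osc_{P_r(z)}f+\frac r\kappa\|F\|\Big),
\end{equation}
provided that $\alpha<\alpha_1$ or $\osc_{P_r(z)}a\le\kappa$.
\end{lemma}

The second lemma is the heart of the proof. It assumes no regularity of $w$ beyond that of a weak solution.

\begin{lemma}\label{L2}
Let $0<\alpha_0<\alpha_1$ and $\alpha_0\le\alpha<1$. Let $g\colon\R\times\R^d\to\R^d$ satisfy $[g]_{\alpha_0}+[g]_\alpha<\infty$, and let $w$ be a weak solution of \eqref{weq}. Assume that $g$ and $w$ are periodic and vanish for $t\le0$. Then
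\begin{equation}\label{grad}
[\nabla w]_\alpha\le C(d,\lambda,\Lambda,\alpha_0,\alpha)\big([g]_\alpha+[g]_{\alpha_0}^{\alpha/\alpha_0}\big).
\end{equation}
\end{lemma}

\begin{corollary}\label{C1}
Under the assumptions of Lemma~\ref{L2}, $w$ is continuous, and \eqref{grad} holds with $[w]_{1+\alpha}$ on the left.
\end{corollary}

It remains to describe the noise. Let $\beta_k$, $k\in(2\pi\Z)^d$, be standard Brownian motions, real for $k=0$ and complex otherwise, which are independent except that $\beta_{-k}=\overline{\beta_k}$. We normalise them by $\langle|\beta_k(t)|^2\rangle=t$; another convention would only change constants. Let $\hat K(k)=\hat K(-k)$ satisfy
\begin{equation}\label{K}
0\le\hat K(k)\le(1+|k|^2)^{-s/2}.
\end{equation}
We set $v=0$ for $t\le0$, and for $t>0$
\begin{equation}\label{v}
v(t,x)=\sum_{k}\sqrt{\hat K(k)}\,e^{ik\cdot x}X_k(t),\qquad
X_k(t)=\int_0^{\min\{t,1\}}e^{-(t-t')|k|^2}\,d\beta_k(t').
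\end{equation}

\begin{lemma}\label{L3}
The field $v$ has a version for which $v$ and $\nabla v$ are bounded and continuous. For each $\alpha\in(0,\alpha_*)$ there is $C=C(d,\alpha,s)$ such that $\langle\exp([\nabla v]_\alpha^2/C)\rangle\le2$.
\end{lemma}

In each proof below, $\lesssim$ denotes an inequality up to a constant that depends only on the parameters allowed in the statement being proved.

\section{Proof of Theorem~\ref{t:main}}

Put $g=\nabla v$. Since $g$ is bounded, finiteness of $[g]_\alpha$ passes to smaller exponents. By Lemma~\ref{L3} we may thus fix a realisation with $[g]_\alpha<\infty$ for all $\alpha\in(0,\alpha_*)$.

We first show that \eqref{weq} has exactly one periodic weak solution vanishing for $t\le0$. Let $\T^d=\R^d/\Z^d$ and $T>0$. For $G$ in $\mathcal H=L^2((0,T)\times\T^d;\R^d)$, the heat equation
\[
\partial_tw-\lambda^{-1}\Delta w=\nabla\cdot G,\qquad w(0)=0,
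\]
has a unique solution in $C([0,T];L^2)\cap L^2(0,T;H^1)$. By the energy identity, the linear map $S\colon G\mapsto\nabla w$ has norm at most $\lambda$ on $\mathcal H$. Solutions of \eqref{weq} on $(0,T)$ with $w(0)=0$ correspond, through $q=\nabla w$, to fixed points of
\[
q\mapsto S\big(A(q+g)-g-\lambda^{-1}q\big).
\]
This map is a contraction of $\mathcal H$ with constant $\sqrt{1-\lambda^2}$, because \eqref{ell} gives
\[
|\lambda DA\,\eta-\eta|^2\le(\lambda^2-2\lambda^2+1)|\eta|^2.
\]
As $T$ is arbitrary, we obtain a unique solution for $t\ge0$, which we extend by zero. The fixed point depends continuously on $g\in\mathcal H$, so $w$ is a measurable function of $v$.

Any $u$ with the three properties in the theorem gives such a weak solution $u-v$. This proves uniqueness. Conversely, set $u=v+w$. We apply Corollary~\ref{C1}, with $\alpha_0$ replaced by $\alpha$ when $\alpha\le\alpha_0$. It shows that $u$ is continuous and that, for $\alpha\in(0,\alpha_*)$,
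\[
Y:=[\nabla u]_\alpha+[u-v]_{1+\alpha}\lesssim
\begin{cases}
[g]_\alpha&\text{if }\alpha\le\alpha_0,\\[2pt]
[g]_\alpha+[g]_{\alpha_0}^{\alpha/\alpha_0}&\text{if }\alpha>\alpha_0.
\end{cases}
\]
In particular $u$, $v$ and their gradients grow at most polynomially, so \eqref{path} extends from compactly supported test functions to Schwartz functions.

If $\alpha\le\alpha_0$, then $Y^2\lesssim[g]_\alpha^2$. If $\alpha>\alpha_0$, then $Y^{2\alpha_0/\alpha}\lesssim1+[g]_\alpha^2+[g]_{\alpha_0}^2$. In both cases \eqref{moment} follows from Lemma~\ref{L3}, using the Cauchy--Schwarz inequality in the second case. \qed

\section{Proof of Lemma~\ref{L1}}

By scaling and translation, let $r=1$ and $z=0$. If $\alpha<\alpha_1$, then \eqref{decay} follows from \eqref{dgn} with $\kappa=1$ and any $\theta\le\frac14$ such that $C_1(3\theta)^{\alpha_1}\le\theta^\alpha/4$.

Let $\alpha\ge\alpha_1$. When $a$ is constant and $F=0$, a linear change of the space variable turns \eqref{lin} into the heat equation. Interior derivative bounds then show that a continuous solution on $P_{1/2}$ with oscillation at most $1$ satisfies $\osc_{P_\theta}f\le C_2(d,\lambda)\theta$ for $\theta\le\frac14$. Fix $\theta\le\frac14$ with $C_2\theta\le\theta^\alpha/8$.

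Suppose that no $\kappa$ works for this $\theta$. Take a counterexample for $\kappa=1/n$, subtract its value at $0$, and divide by the bracket in \eqref{decay}. This gives solutions $f_n$, with data $a_n$ and $F_n$, such that
\[
f_n(0)=0,\quad\osc_{P_1}f_n\le1,\quad\|F_n\|\le\tfrac1n,\quad\osc_{P_1}a_n\le\tfrac1n,\quad\osc_{P_\theta}f_n>\tfrac14\theta^\alpha.
\]
The $f_n$ are equicontinuous on $P_{1/2}$ by \eqref{dgn}, and the $\nabla f_n$ are bounded in $L^2(P_{1/2})$ by Caccioppoli's inequality. Along a subsequence, on $P_{1/2}$, we have $f_n\to f$ uniformly and $\nabla f_n\rightharpoonup\nabla f$ weakly, while $a_n$ tends uniformly to a constant matrix $a$. Then $\partial_tf=\nabla\cdot a\nabla f$ and $\osc_{P_{1/2}}f\le1$, but $\osc_{P_\theta}f\ge\theta^\alpha/4$. This contradicts the choice of $\theta$. \qed

\section{Proof of Lemma~\ref{L2}}

Fix a unit vector $e$. For $h>0$ write $\tau_hf(t,x)=f(t,x+he)$ and $f_h=(\tau_hw-w)/h$. Put $U=\nabla w+g$. Taking the difference quotient of \eqref{weq}, we see that $f_h$ is a weak solution of \eqref{lin} with
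\[
a_h=\int_0^1DA\big(\mu\,\tau_hU+(1-\mu)U\big)\,d\mu,\qquad F_h=(a_h-\mathrm{Id})\frac{\tau_hg-g}{h}.
\]
The matrices $a_h$ obey the bounds in \eqref{ell}, and
\begin{equation}\label{source}
\|F_h\|\le2[g]_\alpha h^{\alpha-1}.
\end{equation}
In particular $f_h$ is continuous, by the De Giorgi--Nash theorem. For every integer $n\ge1$, telescoping gives
\begin{equation}\label{avg}
f_{nh}=\frac1n\sum_{i=0}^{n-1}\tau_{ih}f_h.
\end{equation}

Now fix $h>0$ and $T>0$, and define
\[
\omega(\ell)=\sup_{t\le T,\,x\in\R^d}\osc_{P_\ell(t,x)}f_h,\qquad H=\sup_{\ell\ge h}\ell^{-\alpha}\omega(\ell).
\]
The function $f_h$ is continuous, periodic and zero for $t\le0$. It is therefore bounded on $\{t\le T\}$, and so $H<\infty$.

It suffices to bound $H$ by the right side of \eqref{grad}, uniformly in $h$, $T$ and $e$. Indeed,
\[
|f_h(z)-f_h(z')|\le H\max\{h,|z-z'|\}^\alpha\qquad\text{for }t,t'\le T.
\]
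As $h\to0$ we have $f_h\to e\cdot\nabla w$ in $L^2_{\rm loc}$, hence almost everywhere along a subsequence. So $\nabla w$ has a representative satisfying \eqref{grad}.

\medskip

Let $\theta$ and $\kappa$ be given by Lemma~\ref{L1}. We claim that, for $\ell\ge h$,
\begin{equation}\label{key}
\ell^{-\alpha}\omega(\ell)\le\tfrac12H+C(d,\lambda,\alpha)[g]_\alpha,
\end{equation}
provided that
\begin{equation}\label{cond}
\alpha<\alpha_1\qquad\text{or}\qquad\osc_{P_{\ell/\theta}(z)}a_{h'}\le\kappa\ \text{ for all $z$ and all $h'>0$}.
\end{equation}
To see this, put $\eps=8^{-1/\alpha}$ and choose the integer $n\ge1$ with
\[
(n-1)h<\eps\ell\le nh.
\]
Every nonzero shift in \eqref{avg} has length between $h$ and $\eps\ell$. Hence
\begin{equation}\label{close}
|f_{nh}-f_h|\le H(\eps\ell)^\alpha=\tfrac18H\ell^\alpha\qquad\text{on }\{t\le T\}.
\end{equation}
Let $z=(t,x)$ with $t\le T$. By \eqref{avg} and \eqref{source},
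\[
\osc_{P_{\ell/\theta}(z)}f_{nh}\le\omega(\ell/\theta)\le H(\ell/\theta)^\alpha,\qquad\|F_{nh}\|\le2[g]_\alpha(\eps\ell)^{\alpha-1}.
\]
Lemma~\ref{L1}, applied to $f_{nh}$ with $r=\ell/\theta$, now gives
\[
\osc_{P_\ell(z)}f_{nh}\le\tfrac14H\ell^\alpha+C(d,\lambda,\alpha)[g]_\alpha\ell^\alpha.
\]
By \eqref{close}, replacing $f_{nh}$ by $f_h$ increases the oscillation by at most $\frac14H\ell^\alpha$. This proves \eqref{key}.

\medskip

Suppose first that $\alpha=\alpha_0$. Then \eqref{cond} holds for all $\ell$. We take the supremum over $\ell\ge h$ in \eqref{key} and absorb $\frac12H$. This gives $H\lesssim[g]_{\alpha_0}$, which proves the lemma in this case. Thus
\begin{equation}\label{low}
\omega(\ell)\lesssim[g]_{\alpha_0}\ell^{\alpha_0}\quad\text{for }\ell\ge h,\qquad\qquad[U]_{\alpha_0}\lesssim[g]_{\alpha_0}.
\end{equation}

Now let $\alpha>\alpha_0$. By \eqref{lip} and \eqref{low}, we have $[a_{h'}]_{\alpha_0}\le\Lambda[U]_{\alpha_0}\lesssim[g]_{\alpha_0}$ for all $h'$. Hence there is $c=c(d,\lambda,\Lambda,\alpha_0,\alpha)>0$ such that \eqref{cond}, and with it \eqref{key}, holds whenever $[g]_{\alpha_0}\ell^{\alpha_0}\le c$. For the remaining $\ell\ge h$, \eqref{low} gives
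\[
\omega(\ell)\lesssim[g]_{\alpha_0}\ell^{\alpha_0}\lesssim\big([g]_{\alpha_0}\ell^{\alpha_0}\big)^{\alpha/\alpha_0}=[g]_{\alpha_0}^{\alpha/\alpha_0}\ell^\alpha.
\]
The two ranges together yield $H\le\frac12H+C\big([g]_\alpha+[g]_{\alpha_0}^{\alpha/\alpha_0}\big)$, and we absorb $\frac12H$ again. \qed

\medskip

Hypothesis \eqref{lip} served only to secure \eqref{cond} when $[g]_{\alpha_0}\ell^{\alpha_0}$ is small. Uniform continuity of $DA$ is enough for this. Theorem~\ref{t:main} therefore holds under that weaker assumption, with the modulus of continuity in place of $\Lambda$.

\section{Proof of Corollary~\ref{C1}}\label{s:cor}

Put $N=[\nabla w]_\alpha+[g]_\alpha$. We have $\partial_tw=\nabla\cdot G$, where $G=A(\nabla w+g)-g$ satisfies $[G]_\alpha\le2N$. Since $w\in C(\R;L^2_{\rm loc})$ and $\nabla w$ is continuous, each slice $w(t,\cdot)$ is a $C^1$ function with gradient $\nabla w(t,\cdot)$.

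Let $w_r$ be the spatial convolution of $w$ with an even mollifier $\phi_r$ at scale $r$. It is continuous in $(t,x)$. Because $\int y\,\phi_r(y)\,dy=0$ and $\int\nabla\phi_r=0$,
\[
\|w-w_r\|\lesssim Nr^{1+\alpha},\qquad\|\partial_tw_r\|=\Big\|\sum_i\partial_i\phi_r*G_i\Big\|\lesssim Nr^{\alpha-1}.
\]
The first bound shows that $w$ is continuous. With $r=\sqrt{|t-t'|}$, the two bounds give $|w(t,x)-w(t',x)|\lesssim N|t-t'|^{\frac{1+\alpha}2}$. Hence $[w]_{1+\alpha}\lesssim N$, and Lemma~\ref{L2} concludes the proof. \qed

\section{Proof of Lemma~\ref{L3}}

Put $\gamma=(\alpha+\alpha_*)/2$. We first work on the strip $\Sigma=[0,1]\times\R^d$. For $0\le t'\le t\le1$, the It\^o isometry gives
\[
\langle|X_k(t)|^2\rangle\lesssim(1+|k|)^{-2},\qquad\langle|X_k(t)-X_k(t')|^2\rangle\le2(t-t').
\]
For $z,z'\in\Sigma$ it follows that
\begin{align*}
(1+|k|)^2\big\langle|e^{ik\cdot x}X_k(t)-e^{ik\cdot x'}X_k(t')|^2\big\rangle
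&\lesssim\min\big\{1,(1+|k|)^2|z-z'|^2\big\}\\
&\le(1+|k|)^{2\gamma}|z-z'|^{2\gamma}.
\end{align*}
Let $\psi$ be the sum in \eqref{v} restricted to a finite symmetric set $I$ of frequencies, or a first spatial derivative of this sum. It is a continuous centred Gaussian field. Orthogonality of the modes and \eqref{K} give, for $p\ge1$,
\begin{equation}\label{incr}
\langle|\psi(z)-\psi(z')|^p\rangle^{1/p}\lesssim\sqrt p\,\sigma_I|z-z'|^\gamma,\qquad\sigma_I^2=\sum_{k\in I}(1+|k|)^{2\gamma-s}.
\end{equation}
The last series converges when taken over all $k$, since $s-2\gamma>d$.

For $n\ge0$ let $\Gamma_n=\Sigma\cap(4^{-n}\Z\times2^{-n}\Z^d)$, and let $D_n$ be the largest absolute increment of $\psi$ along an edge of this grid. Edges have length $2^{-n}$, and modulo periodicity their number is $\lesssim2^{n(d+2)}$. Bounding the maximum of the $p$-th powers by their sum, we obtain from \eqref{incr}
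\[
\langle D_n^p\rangle^{1/p}\lesssim\sqrt p\,\sigma_I\,2^{n(\frac{d+2}p-\gamma)}.
\]
For $z\in\Sigma$ let $z_n\in\Gamma_n$ be obtained by rounding each coordinate down. Then $z_n$ and $z_{n+1}$ are joined by at most $d+3$ edges of $\Gamma_{n+1}$. Given $z\ne z'$, let $m\ge0$ be the least integer with $2^{-m-1}<|z-z'|$. Modulo periodicity, $z_m$ and $z'_m$ are joined by at most $d+1$ edges of $\Gamma_m$. Thus $|\psi(z)-\psi(z')|\lesssim\sum_{n\ge m}D_n$, and so $[\psi]_{\alpha,\Sigma}\lesssim\sum_{n\ge0}2^{n\alpha}D_n$. Summing the geometric series yields
\begin{equation}\label{chain}
\langle[\psi]_{\alpha,\Sigma}^p\rangle^{1/p}\lesssim\sqrt p\,\sigma_I
\end{equation}
for $p\ge2(d+2)/(\gamma-\alpha)$, and then for all $p\ge1$ by Jensen's inequality.

Since $\psi$ vanishes at $t=0$, the semi-norm in \eqref{chain} controls $\sup_\Sigma|\psi|$. Applied to differences of partial sums, \eqref{chain} shows that a subsequence of the partial sums of \eqref{v} converges almost surely, uniformly on $\Sigma$, together with the gradients. This gives the required version on $\Sigma$, and Fatou's lemma gives $\langle[\nabla v]_{\alpha,\Sigma}^p\rangle^{1/p}\lesssim\sqrt p$.

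For $t\ge1$ we have $v(t)=e^{(t-1)\Delta}v(1)$. The heat semigroup increases neither the supremum norm nor the spatial H\"older semi-norm, and $|e^{t\Delta}\varphi-\varphi|\lesssim t^{\alpha/2}[\varphi]_\alpha$ for bounded functions $\varphi$ of $x$. Hence $v$ and $\nabla v$ are bounded and continuous on $\R\times\R^d$, and $[\nabla v]_\alpha\lesssim[\nabla v]_{\alpha,\Sigma}$. We conclude that $\langle[\nabla v]_\alpha^p\rangle^{1/p}\lesssim\sqrt p$ for all $p\ge1$. Expanding the exponential and using $n^n\le e^nn!$ gives the stated bound. \qed

\end{document}
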